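\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capa}{\operatorname{Cap}_{r,p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\allowdisplaybreaks

\begin{document}

\title[A Kakutani theorem for Malliavin capacities]{A Kakutani Theorem for Malliavin Capacities of Fractional Brownian Motion and Other Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact sets that are polar, in the sense of Malliavin's $(r,p)$-capacity, for a fractional Brownian motion with $N$ parameters and values in $\R^d$, for all $r>0$, $1<p<\infty$ and $0<H<1$. If $d>N/H$, the capacity of the set of paths that hit $K$ is comparable to the Bessel $(r+\frac{N}{Hp},p)$-capacity of $K$. Points of multiplicity $k$ exist with positive capacity if and only if $(k-1)d<kN/H+rp$. We also prove an integral test for the rate of escape. It shows that for $N=1$, in the critical dimension $d=1/H+rp$, the paths are quasi-surely transient exactly when $p>2$. The proofs rest on two-sided estimates for local times in Sobolev spaces of negative order on Wiener space.
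\end{abstract}

\maketitle

\section{Introduction}

Let $B^H=\{B^H_t,\ t\in\R^N\}$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$, and consider the set of paths
\begin{equation}\label{event}
\{B^H(I)\cap K\neq\emptyset\},
\end{equation}
where $I\subset\R^N\setminus\{0\}$ is a compact cube and $K\subset\R^d$ is compact. The components of $B^H$ are independent centered Gaussian fields with covariance
\[
\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big).
\]
We write $Q=N/H$.

For Brownian motion, a theorem going back to Kakutani \cite{Ka} says that \eqref{event} has probability zero exactly when $K$ has zero Newtonian (or, for $d=2$, logarithmic) capacity. Wiener space carries a finer scale of negligible sets, given by Malliavin's capacities $\Capa$, see \cite{Ma}. These are attached to the Sobolev spaces $\mathbb D^{r,p}$ of Malliavin calculus. A set of capacity zero is a null set for every positive measure in the dual of $\mathbb D^{r,p}$, including measures that are singular to the Wiener measure \cite{Su}. A property which fails only on such a set is said to hold quasi-surely.

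The problem of deciding which sets are avoided quasi-surely dates from 1984. For Brownian motion and $(r,p)=(1,2)$, Fukushima \cite{Fu} showed that in high dimensions the paths quasi-surely miss points and have no double points. For the same capacity, K\^ono \cite{Ko} found that the recurrent paths have positive capacity when $d=4$, Lyons \cite{Ly} proved that double points are quasi-surely absent if and only if $d\geq6$, and Penrose \cite{Pe} studied higher multiplicities. The case $p=2$ is special, because the capacity can then be expressed through hitting probabilities of an Ornstein--Uhlenbeck process on path space. In this way Khoshnevisan and Shi \cite{KS} treated general sets $K$ by means of the Brownian sheet.

For general $p$, Takeda \cite{Ta} gave sufficient conditions. He proved that Brownian paths quasi-surely miss points if $d>2+rp$ and have no double points if $d>4+rp$. Li and Qian \cite{LQ} obtained a sufficient condition for the absence of double points of fractional Brownian motion when $(r,p)=(1,2)$. Ouyang and Roberson-Vickery \cite{OR} proved that $d>2/H+rp$ suffices, even for elliptic equations driven by $B^H$. To our knowledge, for $p\neq2$ the literature contains neither converses to these statements nor a criterion for general $K$.

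The aim of this paper is to solve the problem for all $r>0$, $p\in(1,\infty)$ and $H\in(0,1)$. We prove that, if $d>Q$, then
\begin{equation}\label{intro}
\Capa\{B^H(I)\cap K\neq\emptyset\}\asymp \cB_{r+Q/p,\,p}(K)
\end{equation}
uniformly over compact subsets $K$ of a fixed ball, where $\cB_{s,p}$ is the Bessel capacity of nonlinear potential theory. Theorem \ref{thm:mult} contains \eqref{intro} and its analogue for multiple points. It gives the exact critical dimensions and decides the critical cases. Theorem \ref{thm:graph} treats arbitrary compact sets in time and space, for any locally nondeterministic Gaussian field on a doubling metric space. Theorem \ref{thm:escape} is an integral test for the rate of escape. It shows that the recurrence found by K\^ono in the critical dimension persists for $p\leq2$ and disappears for $p>2$. Thus the answers depend on more than the product $rp$.

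The proofs use no Markov property of $B^H$. We regard the local time of the field on $K$ as a measure on Wiener space, usually a singular one. The Ornstein--Uhlenbeck semigroup replaces the Dirac functions in this local time by Gaussian kernels. Moments of products of these kernels are controlled by local nondeterminism, as in the work of Berman \cite{Be} and Pitt \cite{Pi}. After splitting the local time according to the size of a local potential, we find that its norm in the dual of $\mathbb D^{r,p}$ is governed by the energy of Hedberg and Wolff \cite{HW}. For the opposite bound we build a test function as a maximum over scales, a device familiar from Euclidean potential theory \cite[Chapter 4]{AH}. The assumption $r>0$ is essential, and we make no claim about ordinary hitting probabilities.

Section 2 fixes the notation and the assumptions. Section 3 contains the Gaussian estimates, and Section 4 the bound for local times. The main theorems are stated and proved in Section 5. The Appendix collects the results from potential theory that we use, together with an interpolation lemma.

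\section{Framework}

Throughout, $r>0$, $1<p<\infty$, $q=p/(p-1)$ and $\rho_j=2^{-j}$. Balls $B(y,\rho)$ are closed, and $\overline B_M$ is the ball of radius $M$ about the origin of $\R^d$. The set of Borel probability measures on $A$ is denoted by $\mathcal P(A)$. A metric space is \emph{doubling} if every ball can be covered by a bounded number of balls of half its radius.

\subsection{Capacities on Wiener space}
Let $\Omega$ be a separable Banach space with a centered Gaussian measure $\PP$. We refer to \cite{Bo} for standard facts on such measures. Put $\sigma_\tau=(1-e^{-2\tau})^{1/2}$ and
\[
P_\tau g(\omega)=\int g(e^{-\tau}\omega+\sigma_\tau\omega')\,\PP(d\omega'),\qquad
V_r=\frac1{\Gamma(r/2)}\int_0^\infty\tau^{r/2-1}e^{-\tau}P_\tau\,d\tau .
\]
These operators are symmetric, preserve positivity and constants, and are contractions on each $L^p(\PP)$. For Borel $g\geq0$ they are defined at every $\omega$. The space $\mathbb D^{r,p}$ is $V_r(L^p)$, with norm $\|V_rg\|_{r,p}=\|g\|_p$. For open $O\subset\Omega$ one sets
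\[
\Capa(O)=\inf\{\|g\|_p^p:\ V_rg\geq1\ \ \PP\text{-a.e. on }O\},
\]
and the capacity of any other set is the infimum over its open supersets. One may restrict to $g\geq0$. The capacity is countably subadditive and at most $1$.

For $m\in\mathcal P(\Omega)$ let $mP_\tau$ be the law of $e^{-\tau}\omega+\sigma_\tau\omega'$ under $m\otimes\PP$. It converges weakly to $m$ as $\tau\downarrow0$. If $mP_\tau$ has a density $h_\tau$ with respect to $\PP$ for every $\tau>0$, we put
\[
V_rm=\frac1{\Gamma(r/2)}\int_0^\infty\tau^{r/2-1}e^{-\tau}h_\tau\,d\tau .
\]
For Borel $g\geq0$ and $\varepsilon>0$, Fubini's theorem gives
\begin{equation}\label{dual}
\begin{gathered}
\int V_rg\,dm=\E[g\,V_rm],\\
\int V_rg\,d(mP_\varepsilon)=\E[P_\varepsilon g\;V_rm]\leq\|g\|_p\|V_rm\|_q .
\end{gathered}
\end{equation}
Thus $\|V_rm\|_q$ is the norm of $m$ in $\mathbb D^{-r,q}$, the dual of $\mathbb D^{r,p}$.

\subsection{Nonlinear capacities}
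Let $(Y,D)$ be a compact metric space and $\beta\in\R$. For $\mu\in\mathcal P(Y)$ and nonempty compact $A\subset Y$ define the \emph{Wolff energy} and the associated capacity by
\[
\cE_\beta(\mu)=1+\sum_{j\geq0}\int\big(\rho_j^{-\beta}\mu(B(y,\rho_j))\big)^{q-1}\mu(dy),\qquad
\cW_{\beta,p}(A)=\Big(\inf_{\mu\in\mathcal P(A)}\cE_\beta(\mu)\Big)^{1-p}.
\]
If $\beta<0$, then $\cE_\beta$ is bounded, so $\cW_{\beta,p}(A)\asymp1$.

For $s>0$ let $G_s$ be the kernel of $(1-\Delta)^{-s/2}$ on $\R^d$. The \emph{Bessel capacity} of $K\subset\R^d$ is
\[
\cB_{s,p}(K)=\inf\{\|f\|_{L^p}^p:\ f\geq0,\ G_s*f\geq1\text{ on }K\}.
\]
We put $\cB_{s,p}=0$ for $s\leq0$. On compact subsets of $\overline B_M$ it is comparable to $\cW_{d-sp,p}$, see Theorem \ref{thm:wolff}.

\subsection{Gaussian fields}
Let $(T,\delta)$ be a compact doubling metric space. Let $X:\Omega\to C(T;\R^d)$ be a continuous linear map whose components $X^1,\dots,X^d$ are independent and identically distributed under $\PP$. We make two assumptions.
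\begin{itemize}
\item[(H1)] $\Var(X^1_t)\leq C_0$ and $\Var(X^1_t-X^1_s)\leq\delta(t,s)^2$ for all $s,t\in T$.
\item[(H2)] For every $n\geq0$ there is $c_n>0$ such that for all $t,t_1,\dots,t_n\in T$,
\[
\Var(X^1_t\mid X^1_{t_1},\dots,X^1_{t_n})\geq c_n\min\{1,\delta(t,t_1),\dots,\delta(t,t_n)\}^2 .
\]
\end{itemize}

Fractional Brownian motion may be realized on any $\Omega$ for which its restrictions to compact sets are continuous linear maps. An example is the space of continuous functions that are $o(|t|)$ at infinity, with norm $\sup_t|\omega(t)|/(1+|t|)$. Pitt \cite{Pi} proved that
\begin{equation}\label{pitt}
\Var\big(B^{H,1}_t\mid B^{H,1}_s,\ |s-t|\geq a\big)\geq c\,a^{2H},\qquad 0<a\leq|t| .
\end{equation}
Hence (H1) and (H2) hold for $B^H$ on every compact $T\subset\R^N\setminus\{0\}$, with $\delta(t,s)=|t-s|^H$.

We fix $M>0$ and treat two settings at the same time. Each has a compact doubling space $(Y,D)$, a continuous function $\Theta:Y\times\Omega\to[0,\infty)$ and an exponent $\gamma$.
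\begin{itemize}
\item[(I)] $X$ satisfies (H1) and (H2), $Y=T\times\overline B_M$, and
\begin{gather*}
D((t,x),(s,x'))=\delta(t,s)\vee|x-x'|,\\
\Theta((t,x),\omega)=|X_t(\omega)-x|,\qquad\gamma=d .
\end{gather*}
\item[(II)] $X=B^H$ on the union $T$ of disjoint compact cubes $I_1,\dots,I_k\subset\R^N\setminus\{0\}$ with nonempty interior, $Y=\overline B_M$ with the Euclidean metric, and
\[
\Theta(x,\omega)=\max_{i\leq k}\min_{t\in I_i}|X_t(\omega)-x|,\qquad\gamma=k(d-Q).
\]
Here we assume $d>Q$ unless stated otherwise.
\end{itemize}
In both settings the event of interest is
\[
\mathcal H(A)=\{\omega:\ \Theta(y,\omega)=0\text{ for some }y\in A\},\qquad A\subset Y .
\]
The constants $c,C$ and those in $\asymp$ may depend on $r,p,d,M$, on the doubling constant of $T$ and on the constants in (H1) and (H2). In setting (II) they may also depend on $N$, $H$ and the cubes. They do not depend on $\Omega$, nor, in setting (I), on the diameter of $T$.

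\section{Estimates for pinned Gaussian measures}

Call $\bt=(t_1,\dots,t_k)$ \emph{admissible} if $k=1$ and $t_1\in T$ in setting (I), or if $\bt\in I_1\times\dots\times I_k$ in setting (II). Let $\Sigma_\bt$ be the covariance matrix of $Z_\bt=(X_{t_1},\dots,X_{t_k})$. Its entries are bounded by (H1). Its determinant is a product of conditional variances, and is bounded below by (H2). So its eigenvalues lie in a fixed compact subset of $(0,\infty)$.

Define $e_\bt:\R^{kd}\to\Omega$ by $e_\bt v=\int\omega\,\langle\Sigma_\bt^{-1}Z_\bt(\omega),v\rangle\,\PP(d\omega)$. Then $Z_\bt(e_\bt v)=v$, and $\omega^\perp=\omega-e_\bt Z_\bt(\omega)$ is independent of $Z_\bt$. For $x\in\overline B_M$ write $\bx=(x,\dots,x)\in\R^{kd}$. The \emph{pinned measure} $\PP^{\bt,x}$ is the law of $\omega^\perp+e_\bt\bx$. It is carried by $\{Z_\bt=\bx\}$ and is weakly continuous in $(\bt,x)$.

\begin{lem}\label{lem:mehler}
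There is $\theta>0$ with the following property. Let $\varphi_\rho$ be the centered Gaussian density on $\R^d$ with covariance $\theta^2\rho^2\,\mathrm{Id}$. For admissible $\bt$ and $x\in\overline B_M$, the measure $\PP^{\bt,x}P_\tau$ has a density with respect to $\PP$. This density is at most $C$ if $\tau\geq1$, and at most
\[
C\prod_{i=1}^k\varphi_\rho(X_{t_i}-x)\qquad\text{if }\ \rho^2/4\leq\tau\leq\rho^2\leq1 .
\]
\end{lem}

\begin{proof}
Under $\PP^{\bt,x}P_\tau$ the variable $\omega^\perp$ has the same law as under $\PP$. It is independent of $Z_\bt$, which now has law $\mathcal N(e^{-\tau}\bx,\sigma_\tau^2\Sigma_\bt)$. With $|v|_\bt^2=\langle\Sigma_\bt^{-1}v,v\rangle$, the density is therefore
\[
\sigma_\tau^{-kd}\exp\Big(\frac{|Z_\bt|_\bt^2}{2}-\frac{|Z_\bt-e^{-\tau}\bx|_\bt^2}{2\sigma_\tau^2}\Big)
=\sigma_\tau^{-kd}\exp\Big(\frac{|\bx|_\bt^2}{2}-\frac{|\bx-e^{-\tau}Z_\bt|_\bt^2}{2\sigma_\tau^2}\Big).
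\]
The right side is bounded for $\tau\geq1$. In the other case we use $\sigma_\tau\asymp\rho$ and
\[
|\bx-e^{-\tau}Z_\bt|^2\geq\tfrac12e^{-2}|\bx-Z_\bt|^2-\tau^2|\bx|^2 .\qedhere
\]
\end{proof}

The next estimate allows a different smoothing scale at each point.

\begin{lem}\label{lem:tree}
Let $n\geq1$, $0<\varepsilon_1\leq\dots\leq\varepsilon_n\leq1$ and $(t_a,x_a)\in T\times\R^d$. Then
\[
\E\prod_{a=1}^n\varphi_{\varepsilon_a}(X_{t_a}-x_a)\leq C_n\prod_{a=2}^n\sum_{b<a}\Big(1+\big(\varepsilon_a\vee\delta(t_a,t_b)\vee|x_a-x_b|\big)^{-d}\Big).
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be standard Gaussian vectors in $\R^d$, independent of each other and of $X$. The left side is the density at $(x_1,\dots,x_n)$ of the vector with entries $\eta_a=X_{t_a}+\theta\varepsilon_a\xi_a$. It equals $(2\pi)^{-nd/2}(\det\Sigma)^{-d/2}e^{-F/2}$, where $\Sigma$ is the covariance matrix of $(\eta^1_a)_{a\leq n}$ and
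\[
F=\sum_{l=1}^d\langle\Sigma^{-1}x^l,x^l\rangle,\qquad x^l=(x^l_1,\dots,x^l_n).
\]
For $a\geq2$ let $b(a)<a$ minimize $\delta(t_a,t_b)$, and put $\lambda_a=\varepsilon_a\vee\min\{1,\delta(t_a,t_{b(a)})\}$. Conditioning on more variables lowers the variance. So by (H2),
\[
\Var(\eta_a^1\mid\eta_b^1,\ b<a)\geq\Var(X^1_{t_a}\mid X^1_{t_b},\ b<a)+\theta^2\varepsilon_a^2\geq c\lambda_a^2 .
\]
Also $\Var(\eta^1_1)\geq c_0$. Hence $\det\Sigma\geq c\prod_{a\geq2}\lambda_a^2$.

Since $\varepsilon_{b(a)}\leq\varepsilon_a$, (H1) gives $\Var(\eta^1_a-\eta^1_{b(a)})\leq C\lambda_a^2$. The inequality $\langle u,v\rangle^2\leq\langle\Sigma u,u\rangle\langle\Sigma^{-1}v,v\rangle$, with $u$ the difference of two coordinate vectors, now shows that $F\geq c|x_a-x_{b(a)}|^2/\lambda_a^2$ for each $a\geq2$. Averaging over $a$, we bound the density by
\[
C_n\prod_{a=2}^n\lambda_a^{-d}\exp\Big(-\frac{c\,|x_a-x_{b(a)}|^2}{n\lambda_a^2}\Big)\leq C_n'\prod_{a=2}^n\big(\lambda_a\vee|x_a-x_{b(a)}|\big)^{-d}.
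\]
This implies the claim.
\end{proof}

We also need a hitting estimate for small balls. The conditioning argument is standard, see \cite{BLX}.

\begin{lem}\label{lem:ball}
For admissible $\bt$, $x\in\overline B_M$ and $\rho>0$,
\[
\PP\Big(\min_{s\in B(t_i,\rho)}|X_s-x|\leq2\rho\ \text{ for all }i\leq k\Big)\leq C\rho^{kd}.
\]
\end{lem}

\begin{proof}
We may assume that $\rho$ is smaller than a fixed constant. For $s\in B(t_i,\rho)$ write $X_s-X_{t_i}=L^i_sZ_\bt+R^i_s$, where $L^i_sZ_\bt$ is the conditional expectation given $Z_\bt$. By (H1) and the lower bound on $\Sigma_\bt$, the matrix $L^i_s$ has norm at most $C\rho$.

The Gaussian fields $R^i$ are jointly independent of $Z_\bt$. Moreover, $R^i_{t_i}=0$, and the canonical metric of each component of $R^i$ is at most $\delta$. By doubling, $B(t_i,\rho)$ is covered by $C(\rho/\varepsilon)^C$ balls of radius $\varepsilon\leq\rho$. Dudley's entropy bound and Gaussian concentration show that $R=\max_i\sup_{s\in B(t_i,\rho)}|R^i_s|$ satisfies $\E R^{kd}\leq C\rho^{kd}$.

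On the event in question, $|Z_\bt-\bx|\leq C(\rho+R+\rho|Z_\bt|)$. As $\rho$ is small and $\bx$ is bounded, this implies $|Z_\bt-\bx|\leq C(\rho+R)$. The vector $Z_\bt$ has a bounded density and is independent of $R$, so the probability is at most $C\,\E(\rho+R)^{kd}$.
\end{proof}

We now attach to each $y\in Y$ a measure $m_y\in\mathcal P(\Omega)$ carried by $\{\Theta(y,\cdot)=0\}$, and random variables $\kappa_j(y)$, $j\geq0$. In setting (I) let
\[
m_{(t,x)}=\PP^{t,x},\qquad\kappa_j(t,x)=\varphi_{\rho_j}(X_t-x).
\]
In setting (II) let $m_x$ be the average of $\PP^{\bt,x}$ over $\bt\in I_1\times\dots\times I_k$ with respect to Lebesgue measure, and let
\[
\kappa_j(x)=\prod_{i=1}^k\int_{I_i}\varphi_{\rho_j}(X_t-x)\,dt .
\]
In both settings put $\mathcal K_j(y,y')=1+(\rho_j\vee D(y,y'))^{-\gamma}$.

\begin{prop}\label{prop:four}
The following statements hold in both settings, for all $y\in Y$.
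\begin{itemize}
\item[(a)] For $\rho>0$, the event $G(y,\rho)=\{\min_{y'\in B(y,\rho)}\Theta(y',\cdot)\leq\rho\}$ has probability at most $C\rho^\gamma$.
\item[(b)] There is a constant $\Lambda\geq3$ such that for all $\omega\in\Omega$ and $\tau\in(0,1]$,
\[
\PP\big(\omega':\ \Theta(y,e^{-\tau}\omega+\sigma_\tau\omega')\leq\Theta(y,\omega)+(\Lambda-1)\sqrt\tau\big)\geq\tfrac12 .
\]
\item[(c)] The density of $m_yP_\tau$ is at most $C$ for $\tau\geq1$, and at most $C\kappa_j(y)$ for $\rho_{j+1}^2\leq\tau\leq\rho_j^2$.
\item[(d)] For $n\geq1$, $j_1\geq\dots\geq j_n\geq0$ and $y_1,\dots,y_n\in Y$,
\[
\E\prod_{a=1}^n\kappa_{j_a}(y_a)\leq C_n\prod_{a=2}^n\sum_{b<a}\mathcal K_{j_a}(y_a,y_b).
\]
\end{itemize}
If $d\leq Q$ in setting {\rm(II)}, then {\rm(c)} holds, and {\rm(d)} holds with any $\gamma\in(0,kd]$.
\end{prop}

\begin{proof}
(a) In setting (I) this is Lemma \ref{lem:ball}. In setting (II) let $\rho\leq1$ and cover each $I_i$ by $C\rho^{-Q}$ balls of $\delta$-radius $\rho$ with centers in $I_i$. Then sum Lemma \ref{lem:ball} over the $C\rho^{-kQ}$ tuples of centers.

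(b) Let $x$ be the space coordinate of $y$. Given $\omega$, choose admissible times at which the value $\Theta(y,\omega)$ is attained. Then
\[
|X_{t_i}(e^{-\tau}\omega+\sigma_\tau\omega')-x|\leq\Theta(y,\omega)+M\tau+\sqrt{2\tau}\,|X_{t_i}(\omega')|,
\]
and Chebyshev's inequality applies.

(c) This follows from Lemma \ref{lem:mehler}.

(d) In setting (I) this is Lemma \ref{lem:tree}. In setting (II) the left side is an integral over times $t_{a,i}\in I_i$. Apply Lemma \ref{lem:tree} to the $nk$ points $(t_{a,i},y_a)$ with scales $\rho_{j_a}$, ordered lexicographically in $(a,i)$. Pairs of times from different cubes give bounded terms. Hence the factors with $a=1$ are bounded. For $a\geq2$ the factor with index $(a,i)$ is at most
\[
C\Big(1+\sum_{b<a}\big(|t_{a,i}-t_{b,i}|^H\vee R_a\big)^{-d}\Big),\qquad R_a=\rho_{j_a}\vee\min_{b<a}|y_a-y_b| .
\]
Its integral over $t_{a,i}\in I_i$ is at most $C(1+R_a^{-\gamma/k})$. For $d>Q$ this follows by scaling. For $d\leq Q$ it follows from $(u\vee R)^{-d}\leq R^{-\gamma/k}u^{\gamma/k-d}$, because $H(d-\gamma/k)<N$. Integrating the times in reverse order gives the bound $C\prod_{a\geq2}(1+R_a^{-\gamma})$, which implies (d).
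\end{proof}

\section{Local times as distributions on Wiener space}

For $\mu\in\mathcal P(Y)$ define
\[
m^\mu=\int m_y\,\mu(dy)\in\mathcal P(\Omega).
\]
To interpret this measure, take setting (II) with $k=1$, and let $p_t$ be the density of $B^H_t$. The local time $\int_{I_1}\int\delta_x(B^H_t)\,\mu(dx)\,dt$ need not exist as a random variable, but it always makes sense as the measure
\[
L^\mu=\int_{I_1}\int p_t(x)\,\PP^{t,x}\,\mu(dx)\,dt .
\]
Since $p_t(x)\asymp1$ on $I_1\times\overline B_M$, we have $c\,m^\mu\leq L^\mu\leq C\,m^\mu$. For $k\geq2$ the measure $m^\mu$ corresponds in the same way to an intersection local time.

The following estimate is the central one in the paper.

\begin{thm}\label{thm:energy}
For every $\mu\in\mathcal P(Y)$,
\[
\|V_rm^\mu\|_q^q\leq C\,\cE_{\gamma-rp}(\mu).
\]
This also holds in setting {\rm(II)} with $d\leq Q$, for any $\gamma\in(0,kd]$.
\end{thm}

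\begin{proof}
We only use parts (c) and (d) of Proposition \ref{prop:four}. Let $\nu$ be the measure on $Y\times\{0,1,\dots\}$ given by $\nu(dy,\{j\})=\rho_j^r\,\mu(dy)$. Its mass is bounded, because $r>0$. By (c),
\[
V_rm^\mu\leq C(1+U),\qquad U=\int\kappa_j(y)\,\nu(dy,dj).
\]
We split $\nu$ according to the size of the local potential
\[
S(y,j)=1+\sum_{i=0}^jw_i(y),\qquad w_i(y)=\rho_i^{r-\gamma}\mu(B(y,2\rho_i)).
\]
For $\ell\geq0$ let $\nu_\ell$ be the restriction of $\nu$ to $\{2^\ell\leq S<2^{\ell+1}\}$, let $a_\ell$ be its mass, and put $U_\ell=\int\kappa_j(y)\,\nu_\ell(dy,dj)$. Then $U=\sum_\ell U_\ell$.

We claim that
\begin{equation}\label{maxprinciple}
\int\mathcal K_j(y,z)\,\nu_\ell(dy,dj)\leq C2^\ell\qquad\text{for every }z\in Y .
\end{equation}
To see this, note that
\begin{equation}\label{kernel}
\mathcal K_j(y,z)\leq2+2^\gamma\sum_{i=0}^j\rho_i^{-\gamma}\mathbf 1_{\{D(y,z)\leq\rho_i\}} .
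\end{equation}
So the integral in \eqref{maxprinciple} is at most $C+2^\gamma\sum_{i\geq0}b_i$, where
\[
b_i=\rho_i^{-\gamma}\,\nu_\ell\big(B(z,\rho_i)\times\{j\geq i\}\big)\leq C\rho_i^{r-\gamma}\mu(B(z,\rho_i)).
\]
Suppose that $b_{i_0}>0$. Then there is a pair $(y,j)$ with $j\geq i_0$, $D(y,z)\leq\rho_{i_0}$ and $S(y,j)<2^{\ell+1}$. For $i\leq i_0$ we have $B(z,\rho_i)\subset B(y,2\rho_i)$. Therefore $\sum_{i\leq i_0}b_i\leq CS(y,j)\leq C2^{\ell+1}$. This holds for every $i_0$ with $b_{i_0}>0$, which proves \eqref{maxprinciple}.

Fix an integer $n>q$. By symmetry, $\E U_\ell^n$ is at most $n!$ times the integral of $\E\prod_a\kappa_{j_a}(y_a)$ with respect to $\nu_\ell^{\otimes n}$ over $\{j_1\geq\dots\geq j_n\}$. We apply (d) and then drop the ordering. Next we integrate out the variables with indices $n,n-1,\dots,2$, using \eqref{maxprinciple} each time. Together with the case $n=1$ of (d), this gives
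\[
\E U_\ell\leq Ca_\ell,\qquad\E U_\ell^n\leq C2^{\ell(n-1)}a_\ell .
\]
Lemma \ref{lem:interp} now yields
\begin{equation}\label{Uq}
\E U^q\leq C+C\sum_{\ell}2^{\ell(q-1)}a_\ell\leq C+C\int S^{q-1}d\nu .
\end{equation}

It remains to compare the last integral with the energy. Bounding a sum by its largest term with geometric weights, we get
\[
S(y,j)^{q-1}\leq C+C\sum_{i\leq j}2^{r(j-i)/2}w_i(y)^{q-1}.
\]
Multiply by $\rho_j^r$ and sum over $j$. Since $r+r/(q-1)=rp$, we obtain
\begin{align*}
\sum_j\rho_j^rS(y,j)^{q-1}&\leq C+C\sum_i\rho_i^rw_i(y)^{q-1}\\
&=C+C\sum_i\big(\rho_i^{rp-\gamma}\mu(B(y,2\rho_i))\big)^{q-1}.
\end{align*}
The term with $i=0$ is at most $1$, and $2\rho_i=\rho_{i-1}$. Integration in $y$ gives $\int S^{q-1}d\nu\leq C\cE_{\gamma-rp}(\mu)$.
\end{proof}

\begin{rem}\label{rem:two}
For $p\geq2$ it suffices to have (d) for $n\leq2$. If $q<2$ we take $n=2$ above. If $q=2$, then (d) and \eqref{kernel} give $\E U^2\leq C\int S\,d\nu$ directly, which is \eqref{Uq}. So in setting (I) with $p\geq2$, assumption (H2) is needed only for $n\leq1$. In that form it holds for every field with unit variance and nonnegative correlations, with $\delta$ its canonical metric.
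\end{rem}

\section{Capacity of hitting events}

We can now state the main results.

\begin{thm}\label{thm:graph}
Let $X$ satisfy {\rm(H1)} and {\rm(H2)} on a compact doubling space $T$. Let $r>0$ and $1<p<\infty$. Then for all nonempty compact $A\subset T\times\overline B_M$,
\[
\Capa\{X_t=x\text{ for some }(t,x)\in A\}\asymp\cW_{d-rp,\,p}(A).
\]
\end{thm}

\begin{thm}\label{thm:mult}
Let $H\in(0,1)$, $N,d,k\geq1$, $r>0$ and $1<p<\infty$. Let $I_1,\dots,I_k\subset\R^N\setminus\{0\}$ be disjoint compact cubes with nonempty interior, and put
\[
s=r+\frac{d-k(d-N/H)^+}{p}.
\]
Then for all nonempty compact $K\subset\overline B_M$,
\[
\Capa\{B^H(I_1)\cap\dots\cap B^H(I_k)\cap K\neq\emptyset\}\asymp\cB_{s,p}(K).
\]
\end{thm}

\begin{cor}\label{cor:dim}
Let $x\in\R^d$ and $k\geq2$.
\begin{itemize}
\item[(i)] The paths of $B^H$ that visit $x$ at some time $t\neq0$ form a set of positive $(r,p)$-capacity if and only if $d<N/H+rp$.
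\item[(ii)] The paths that take the same value at $k$ distinct nonzero times form a set of positive $(r,p)$-capacity if and only if $(k-1)d<kN/H+rp$.
\end{itemize}
\end{cor}

For the last result let $N=1$ and $\alpha=d-1/H-rp$. For $0<\varepsilon\leq1/2$ put
\[
\Psi(\varepsilon)=\begin{cases}\varepsilon^\alpha,&\alpha>0,\\(\log(1/\varepsilon))^{1-p},&\alpha=0,\\1,&\alpha<0.\end{cases}
\]

\begin{thm}\label{thm:escape}
Let $N=1$ and let $f:[0,\infty)\to(0,1/2]$ be nonincreasing. Then
\[
\Capa\{|B^H_t|<t^Hf(\log t)\text{ for arbitrarily large }t\}
\]
equals $0$ if $\sum_{n\geq1}\Psi(f(n))<\infty$, and equals $1$ otherwise.

In particular, $|B^H_t|\to\infty$ quasi-surely as $t\to\infty$ if $\alpha>0$, or if $\alpha=0$ and $p>2$. In all other cases the set $\{\liminf_{t\to\infty}|B^H_t|=0\}$ has capacity $1$.
\end{thm}

The proofs have three steps.
\begin{enumerate}
\item The measure $m^\mu$ is carried by the hitting event. So Theorem \ref{thm:energy} bounds the capacity of this event from below.
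\item Test functions on $Y$ can be lifted to Wiener space. With the minimax theorem, this gives the matching upper bound.
\item For Theorem \ref{thm:escape} we need a substitute for the second Borel--Cantelli lemma. We obtain it from an argument with nested balls.
\end{enumerate}

We write $\beta=\gamma-rp$. The first step is the usual duality between energy and capacity, as in \cite{Su}.

\begin{lem}\label{lem:lower}
For nonempty compact $A\subset Y$ we have $\Capa(\mathcal H(A))\geq c\,\cW_{\beta,p}(A)$. This also holds in setting {\rm(II)} with $d\leq Q$, for any $\gamma\in(0,kd]$.
\end{lem}

\begin{proof}
Let $\mu\in\mathcal P(A)$. Let $O\supset\mathcal H(A)$ be open, and let $g\geq0$ satisfy $V_rg\geq1$ a.e.\ on $O$. We have $m^\mu(O)=1$. The measures $m^\mu P_\varepsilon$ are absolutely continuous and converge weakly to $m^\mu$. By \eqref{dual} and Theorem \ref{thm:energy},
\[
1\leq\liminf_{\varepsilon\downarrow0}m^\mu P_\varepsilon(O)\leq\|g\|_p\|V_rm^\mu\|_q\leq C\|g\|_p\,\cE_\beta(\mu)^{1/q}.
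\]
Since $p/q=p-1$, the claim follows.
\end{proof}

We turn to the second step. For $j\geq0$ let $\mathcal N_j$ be a maximal $\rho_j$-separated subset of $Y$. For $z\in\mathcal N_j$ choose a continuous function $\psi_{j,z}$ with
\[
\mathbf 1_{B(z,2\rho_j)}\leq\psi_{j,z}\leq\mathbf 1_{B(z,3\rho_j)} .
\]
By doubling, for fixed $j$ each point lies in a bounded number of the balls $B(z,3\rho_j)$. Let $\Phi$ be the convex set of finitely supported families $\phi=(\phi_{j,z})$ of nonnegative numbers with $\sum_{j,z}\rho_j^\beta\phi_{j,z}^p\leq1$, and put $u_\phi=\sum_{j,z}\phi_{j,z}\psi_{j,z}$.

Every ball $B(y,\rho_j)$ is contained in some $B(z,2\rho_j)$ with $z\in\mathcal N_j$. By the duality of $\ell^p$ and $\ell^q$, it follows that for $\mu\in\mathcal P(Y)$,
\begin{equation}\label{lp}
\sup_{\phi\in\Phi}\int u_\phi\,d\mu=\Big(\sum_{j,z}\rho_j^{-\beta(q-1)}\Big(\int\psi_{j,z}\,d\mu\Big)^q\Big)^{1/q}\geq(\cE_\beta(\mu)-1)^{1/q}.
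\end{equation}

\begin{lem}\label{lem:lift}
For every $\phi\in\Phi$ there are $\varepsilon>0$ and a Borel function $g\geq0$ on $\Omega$ such that $\|g\|_p\leq C$ and
\[
V_rg(\omega)\geq c\,u_\phi(y)\qquad\text{whenever }\ \Theta(y,\omega)<\varepsilon .
\]
\end{lem}

\begin{proof}
Choose $J$ such that $\phi_{j,z}=0$ for $j>J$, and let $\varepsilon=\rho_J$. With $G$ and $\Lambda$ from Proposition \ref{prop:four}, define
\[
g=\max_{j,z}\ \rho_j^{-r}\phi_{j,z}\mathbf 1_{G(z,\Lambda\rho_j)} .
\]
By part (a) of that proposition, $\|g\|_p^p\leq C\sum_{j,z}\rho_j^{\gamma-rp}\phi_{j,z}^p\leq C$.

Let $\Theta(y,\omega)<\varepsilon$, $j\leq J$ and $\tau\leq\rho_j^2$. If $y\in B(z,3\rho_j)$, then part (b) gives $P_\tau\mathbf 1_{G(z,\Lambda\rho_j)}(\omega)\geq1/2$. By the bounded overlap of the balls,
\[
P_\tau g(\omega)\geq\tfrac12\rho_j^{-r}\max_{z:\,y\in B(z,3\rho_j)}\phi_{j,z}\geq c\rho_j^{-r}\sum_z\phi_{j,z}\psi_{j,z}(y).
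\]
The interval $[\rho_{j+1}^2,\rho_j^2]$ has mass at least $c\rho_j^r$ for the measure $\tau^{r/2-1}e^{-\tau}d\tau$. We integrate over this interval and sum over $j\leq J$.
\end{proof}

\begin{lem}\label{lem:upper}
For nonempty compact $A\subset Y$ we have $\Capa(\mathcal H(A))\leq C\,\cW_{\beta,p}(A)$.
\end{lem}

\begin{proof}
Let $\mathsf e=\inf_{\mathcal P(A)}\cE_\beta\in[1,\infty]$. Since $\Capa\leq1$, we may assume that $\mathsf e\geq2$. By Theorem \ref{thm:minimax} and \eqref{lp},
\[
\sup_{\phi\in\Phi}\min_{y\in A}u_\phi(y)=\min_{\mu\in\mathcal P(A)}\sup_{\phi\in\Phi}\int u_\phi\,d\mu\geq(\mathsf e/2)^{1/q}.
\]
Given $0<a<(\mathsf e/2)^{1/q}$, choose $\phi\in\Phi$ with $u_\phi\geq a$ on $A$. Take $g$ and $\varepsilon$ from Lemma \ref{lem:lift}. Then $V_rg\geq ca$ on the open set $\bigcup_{y\in A}\{\Theta(y,\cdot)<\varepsilon\}$, which contains $\mathcal H(A)$. Hence $\Capa(\mathcal H(A))\leq Ca^{-p}$. Now let $a$ increase to $(\mathsf e/2)^{1/q}$.
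\end{proof}

The same test functions show that Theorem \ref{thm:energy} is sharp. For $q=2$, the regularity of Brownian local times in high dimensions was studied by chaos expansions in \cite{IW}.

\begin{cor}
In both settings, $\|V_rm^\mu\|_q^q\asymp\cE_{\gamma-rp}(\mu)$ for all $\mu\in\mathcal P(Y)$. In particular, if $d>Q$, then for $\mu\in\mathcal P(\overline B_M)$,
\[
\|L^\mu\|_{\mathbb D^{-r,q}}\asymp\|G_{r+Q/p}*\mu\|_{L^q(\R^d)},
\]
and the local time of $B^H$ at a point belongs to $\mathbb D^{-r,q}$ if and only if $rp>d-Q$.
\end{cor}

\begin{proof}
The measure $m_y$ is carried by $\{\Theta(y,\cdot)=0\}$. So Lemma \ref{lem:lift} and \eqref{dual} give
\[
c\int u_\phi\,d\mu\leq\int V_rg\,dm^\mu\leq C\|V_rm^\mu\|_q
\]
for every $\phi\in\Phi$. Together with \eqref{lp} and $\|V_rm^\mu\|_q\geq\|V_rm^\mu\|_1=1$, this is the converse of Theorem \ref{thm:energy}. The second claim follows from Theorem \ref{thm:wolff}. Finally, a Dirac mass has finite energy $\cE_\beta$ exactly when $\beta<0$.
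\end{proof}

The third step is the following lemma.

\begin{lem}\label{lem:bc}
Let $O_1\supset O_2\supset\cdots$ be open subsets of $\Omega$. Let $m_n\in\mathcal P(\Omega)$ be such that $m_nP_\tau\ll\PP$ for all $\tau>0$. Assume that
\[
m_n(O_n)=1,\qquad m_n\to\PP\ \text{ weakly},\qquad\sup_n\|V_rm_n\|_q<\infty .
\]
Then $\Capa(\bigcap_nO_n)=1$.
\end{lem}

\begin{proof}
Let $\tilde m_n$ be the restriction of $m_nP_{\varepsilon_n}$ to $O_n$. If $\varepsilon_n\downarrow0$ fast enough, then $\tilde m_n\to\PP$ weakly. Also $\tilde m_n\ll\PP$. For bounded continuous $\chi$ and $g\in L^p$ we have
\begin{equation}\label{weak}
\int\chi\,V_rg\,d\tilde m_n\longrightarrow\E[\chi\,V_rg].
\end{equation}
Indeed, this is clear if $g$ is bounded and continuous, since $V_rg$ is then bounded and continuous. Such $g$ are dense in $L^p$, and by \eqref{dual} the left sides are uniformly bounded linear functionals of $g\in L^p$.

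Suppose that the capacity is less than $1$. Then there are an open set $O\supset\bigcap_nO_n$ and $g\geq0$ with $\|g\|_p<1$ such that $u=V_rg\geq1$ a.e.\ on $O$. Call an open set $W$ \emph{good} if $\PP(W\cap\{u<1\})>0$. The space $\Omega$ is good, since $\E u<1$. No open subset of $O$ is good.

If $W$ is good, then so is $W\cap O_n$ for every $n$. To see this, take a compact set $F\subset W\cap\{u<1\}$ with $\PP(F)>0$. For large $L$, the function $\chi=(1-L\operatorname{dist}(\cdot,F))^+$ vanishes outside $W$ and satisfies $\E[\chi(u-1)]<0$. By \eqref{weak}, $\int\chi(u-1)\,d\tilde m_n<0$ for all large $n$. The measure $\tilde m_n$ is absolutely continuous and carried by $O_n$. So $W\cap O_n$ is good for all large $n$, and hence for all $n$.

By separability, a good set contains the closure of a good open ball of arbitrarily small radius. Starting from $W_0=\Omega$, we can therefore choose good open balls $W_n$ of radius at most $1/n$ with $\overline W_n\subset W_{n-1}\cap O_n$. They shrink to a point of $\bigcap_nO_n\subset O$. Then $W_n\subset O$ for large $n$, a contradiction.
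\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:graph} and \ref{thm:mult}]
Lemmas \ref{lem:lower} and \ref{lem:upper} give
\[
\Capa(\mathcal H(A))\asymp\cW_{\gamma-rp,p}(A).
\]
In setting (I) this is Theorem \ref{thm:graph}. In setting (II) with $d>Q$ we have $\gamma-rp=d-sp$, so Theorem \ref{thm:mult} follows from Theorem \ref{thm:wolff}.

If $d\leq Q$, apply Lemma \ref{lem:lower} with some $\gamma<rp$. It shows that the capacity of the event lies between a positive constant and $1$. In this case $sp>d$, so $\cB_{s,p}(K)\asymp1$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Both sets of paths are countable unions of events from Theorem \ref{thm:mult}, with $K=\{x\}$ and $k=1$ in (i), and with $K$ a ball in (ii). By Theorem \ref{thm:wolff}, a point has positive capacity $\cB_{s,p}$ exactly when $sp>d$. A ball has positive capacity exactly when $s>0$. These are the stated conditions.
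\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Put $X_u=e^{-Hu}B^H_{e^u}$ for $u\geq0$. The event in question is the intersection of the decreasing open sets
\[
O_n=\{|X_u|<f(u)\text{ for some }u\geq n\}.
\]

Suppose that the series converges. Then $\alpha\geq0$. If $|X_u|<f(u)$ for some $u\in[n,n+1]$, then the fractional Brownian motion $t\mapsto e^{-nH}B^H_{e^nt}$ hits the ball $B(0,ef(n))$ at some time in $[1,e]$. By Theorems \ref{thm:mult} and \ref{thm:wolff}, this event has capacity at most $C\Psi(f(n))$, with $C$ independent of $n$. By subadditivity, $\Capa(O_n)\to0$.

Suppose now that the series diverges. The process $X$ is stationary with unit variance, and $\Var(X^1_u-X^1_v)\leq\delta(u,v)^2$ for $\delta(u,v)=C_H|u-v|^H$ with some $C_H\geq1$. By \eqref{pitt},
\[
\Var(X^1_u\mid X^1_{u_1},\dots,X^1_{u_n})\geq c\min\big\{1,\min_i|1-e^{u_i-u}|\big\}^{2H},
\]
which gives (H2). So we are in setting (I) on every interval $T=[0,L]$, with constants independent of $L$.

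Let $\varepsilon_i=f(i+1)$ and $\Psi_i=\Psi(\varepsilon_i)$. Let $\mu_i$ be the uniform distribution on $[i,i+1]\times\{|x|<\varepsilon_i\}$. Then $\mu_i(B(y,\rho))\leq C\rho^{1/H}\min\{1,\rho/\varepsilon_i\}^d$. Since $d>\alpha$, it follows that
\[
\cE_{d-rp}(\mu_i)-1\leq C\sum_{j\geq0}\big(\rho_j^{-\alpha}\min\{1,\rho_j/\varepsilon_i\}^d\big)^{q-1}\leq C\Psi_i^{1-q}.
\]
The sequence $\Psi_i$ is nonincreasing, so its sum over the multiples of $3$ diverges. For each $n$ choose a finite set $J_n\subset[n,\infty)$ of multiples of $3$ with $S_n=\sum_{i\in J_n}\Psi_i\geq1$, and put $\mu^{(n)}=S_n^{-1}\sum_{i\in J_n}\Psi_i\mu_i$. The supports of the measures in this sum are at distance greater than $1$ from each other. Hence
\[
\cE_{d-rp}(\mu^{(n)})\leq1+C\sum_{i\in J_n}(\Psi_i/S_n)^q\Psi_i^{1-q}=1+CS_n^{1-q}\leq1+C .
\]
The measure $m_n=m^{\mu^{(n)}}$ is carried by $O_n$. By Theorem \ref{thm:energy}, $\|V_rm_n\|_q$ is bounded in $n$.

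Next, $m_n$ is a mixture of the laws of $\omega+e_u(x-X_u(\omega))$ with $u\geq n$ and $|x|\leq1/2$. For fixed $s$, the covariance of $X_u$ and $B^H_s$ tends to $0$ as $u\to\infty$. So the components of $X_u$ tend weakly to $0$ in $L^2(\PP)$. The Cameron--Martin space is compactly embedded in $\Omega$, and therefore $\|e_u\|\to0$. It follows that $m_n\to\PP$ weakly. Lemma \ref{lem:bc} now shows that the capacity is $1$.

The last two assertions follow by taking $f(u)=\frac12e^{-Hu/2}$ and $f(u)=\frac12e^{-2Hu}$, respectively. For both choices the series converges exactly when $\alpha>0$, or $\alpha=0$ and $p>2$.
\end{proof}

\appendix
\section{Technical results}

We use the minimax theorem in the following form, see \cite[Section 2.4]{AH}.

\begin{thm}\label{thm:minimax}
Let $\mathcal M$ be a compact convex subset of a Hausdorff topological vector space, and let $\Phi$ be a convex subset of a vector space. Let $F:\mathcal M\times\Phi\to\R$ be convex and lower semicontinuous in the first variable and concave in the second. Then $\min_{\mathcal M}\sup_\Phi F=\sup_\Phi\min_{\mathcal M}F$.
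\end{thm}

The next statement collects classical facts on Bessel capacities.

\begin{thm}\label{thm:wolff}
For $s>0$ and $\mu\in\mathcal P(\overline B_M)$ we have $\|G_s*\mu\|_{L^q}^q\asymp\cE_{d-sp}(\mu)$. For $s\in\R$ and nonempty compact $K\subset\overline B_M$ we have $\cB_{s,p}(K)\asymp\cW_{d-sp,p}(K)$. For $0<\varepsilon\leq2$,
\[
\cB_{s,p}(B(0,\varepsilon))\leq C\begin{cases}\varepsilon^{d-sp},&0<sp<d,\\(\log(4/\varepsilon))^{1-p},&sp=d.\end{cases}
\]
\end{thm}

\begin{proof}
For $0<sp\leq d$, Wolff's inequality and its converse (\cite{HW}, \cite[Section 4.5]{AH}) state that
\[
\|G_s*\mu\|_{L^q}^q\asymp\int\int_0^1\big(\rho^{sp-d}\mu(B(x,\rho))\big)^{q-1}\frac{d\rho}\rho\,\mu(dx).
\]
For $\mu\in\mathcal P(\overline B_M)$ the left side is bounded below by a positive constant, so both sides are comparable to $\cE_{d-sp}(\mu)$. For $sp>d$ we have $G_s\in L^q$, and $\|G_s*\mu\|_{L^q}$ and $\cE_{d-sp}(\mu)$ are both comparable to $1$.

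For $s>0$ the second claim now follows from the dual formula
\[
\cB_{s,p}(K)=\sup_{\mu\in\mathcal P(K)}\|G_s*\mu\|_{L^q}^{-p},
\]
see \cite[Section 2.5]{AH}. For $s\leq0$, partition $\overline B_M$ into $C\rho_j^{-d}$ sets of diameter at most $\rho_j$. H\"older's inequality gives $\int\mu(B(x,\rho_j))^{q-1}\mu(dx)\geq c\rho_j^{d(q-1)}$. So every $\mu$ has infinite energy, and $\cW_{d-sp,p}(K)=0$. The estimates for balls are in \cite[Section 5.1]{AH}.
\end{proof}

The last lemma is proved by the usual argument of real interpolation.

\begin{lem}\label{lem:interp}
Let $1<q<n$. Let $U_\ell$, $\ell\geq0$, be nonnegative random variables with $\E U_\ell\leq a_\ell$ and $\E U_\ell^n\leq2^{\ell(n-1)}a_\ell$. Then $U=\sum_\ell U_\ell$ satisfies
\[
\E U^q\leq C_{q,n}\Big(1+\sum_{\ell\geq0}2^{\ell(q-1)}a_\ell\Big).
\]
\end{lem}

\begin{proof}
Let $\eta=(n-q)/2$ and $i\geq0$. By the inequalities of Markov, Minkowski and H\"older,
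\begin{align*}
\PP(U>2^{i+1})&\leq2^{-in}\Big(\sum_{\ell\leq i}\|U_\ell\|_n\Big)^n+2^{-i}\sum_{\ell>i}\E U_\ell\\
&\leq C2^{-in}\sum_{\ell\leq i}2^{\eta(i-\ell)}2^{\ell(n-1)}a_\ell+2^{-i}\sum_{\ell>i}a_\ell .
\end{align*}
Therefore
\begin{align*}
\E U^q&\leq2^q+\sum_{i\geq0}2^{(i+2)q}\,\PP(U>2^{i+1})\\
&\leq2^q+C\sum_{\ell\geq0}2^{\ell(q-1)}a_\ell\Big(\sum_{i\geq\ell}2^{-\eta(i-\ell)}+\sum_{i<\ell}2^{-(q-1)(\ell-i)}\Big).
\end{align*}
Both inner sums are bounded.
\end{proof}

\end{document}
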